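\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The domain wall six-vertex model at $\Delta=-1$]{The six-vertex model with domain wall boundary conditions at $\Delta=-1$. A short proof and a correction of the large $N$ asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short derivation of the large $N$ behavior of the partition function $Z_N$ of the domain wall six-vertex model with weights $a=1-x$, $b=1+x$, $c=2$, $|x|<1$. Bleher and Bothner stated that $Z_N=CF^{N^2}N^{1/12}(1+O(N^{-1}))$. We recover their $F$, their exponent and their $x$-dependence of $C$. Their error estimate is false as stated. We prove that it holds after inserting one more factor, an explicit Fredholm determinant which behaves like $1-\frac1{24}(\ln N)^{-2}$. The proof consists of a comparison with Meixner--Pollaczek polynomials, a telescoping sum and a scalar Wiener--Hopf factorization. It uses no matrix Riemann--Hilbert problem, equilibrium measure or Toda equation.
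\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

A state of the six-vertex model is an orientation of the edges of the $N\times N$ square lattice in which each vertex has two incoming and two outgoing edges. Under \emph{domain wall boundary conditions} the external vertical edges point inwards and the external horizontal edges point outwards. Reversal of arrows groups the six vertex types into three pairs, with weights $a,b,c$, where $c$ belongs to the pair whose two horizontal arrows are opposite. The partition function $Z_N$ is the sum over all states of the product of the vertex weights. The disordered and antiferroelectric phases meet where $\Delta=(a^2+b^2-c^2)/(2ab)$ equals $-1$, and on this line we take
\begin{equation*}
a=1-x,\qquad b=1+x,\qquad c=2,\qquad -1<x<1 .
\end{equation*}

These boundary conditions are due to Korepin \cite{K}. Our starting point is the Izergin--Korepin formula \cite{I,ICK}, in the moment form used by Zinn-Justin \cite{Z}:
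\begin{equation}\label{IK}
Z_N=\frac{(1-x^2)^{N^2}}{\big(\prod_{n=0}^{N-1}n!\big)^2}\,\tau_N,\qquad
\tau_N=\det\bigg(\int_{\mathbb R}\lambda^{m+n}e^{x\lambda-|\lambda|}\,d\lambda\bigg)_{m,n=0}^{N-1}.
\end{equation}
The ratio $h_N=\tau_{N+1}/\tau_N$ is the squared norm of the monic orthogonal polynomial of degree $N$ for the weight $e^{x\lambda-|\lambda|}$.

All logarithmic corrections to $h_N$ and $Z_N$ come from a single real function,
\begin{equation}\label{kdef}
k(L)=\frac1\pi\int_{\mathbb R}\rho_L(s)\,ds,\qquad \rho_L(s)=e^{-2\pi|s|+2is(L+1-\ln|s|)} .
\end{equation}
Let $k_L(t)=k(L+t)$ for $t>0$, and let $H_L$ be the operator on $L^2(0,\infty)$ with kernel $k(L+t+t')$. We will see that $k(L)\sim 1/(2L^2)$, so that the Hilbert--Schmidt norm of $H_L$ tends to zero as $L\to\infty$. With the bilinear pairing $\langle f,g\rangle=\int fg$, define for large $L$
\begin{equation}\label{pqE}
\begin{gathered}
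p(L)=\big\langle k_L,(I-H_L^2)^{-1}k_L\big\rangle,\qquad
q(L)=k(L)+\big\langle k_L,H_L(I-H_L^2)^{-1}k_L\big\rangle,\\
E(L)=\det(I-H_L^2).
\end{gathered}
\end{equation}
These functions do not involve $x$. They will be evaluated at
\begin{equation*}
L_N=\ln\Big(2N\cos\frac{\pi x}{2}\Big).
\end{equation*}
Throughout the paper, error terms are uniform for $x$ in compact subsets of $(-1,1)$, and $\gamma$ is Euler's constant.

\begin{theorem}\label{theo1}
As $N\to\infty$,
\begin{equation*}
\frac{h_N}{(N!)^2}=\bigg(\frac{\pi}{2\cos\frac{\pi x}{2}}\bigg)^{2N+1}\Big(1+\frac1{12N}+\varepsilon_N\Big),
\end{equation*}
where
\begin{equation}\label{eps}
\varepsilon_N=\frac{(-1)^N\cos\big(\pi x(N+\frac12)\big)\,q(L_N)+p(L_N)}{N}+O(N^{-2}).
\end{equation}
The coefficients satisfy
\begin{align}
q(L_N)&=\frac{1}{2(\ln N)^2}\bigg\{1-\frac{2\ln\ln N}{\ln N}+\frac{1-2\gamma-4\ln2-2\ln\cos\frac{\pi x}{2}}{\ln N}\nonumber\\
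&\hspace{3cm}+O\bigg(\Big(\frac{\ln\ln N}{\ln N}\Big)^2\bigg)\bigg\},\label{qN}\\
p(L_N)&=\frac{1}{12(\ln N)^3}\bigg\{1+O\Big(\frac{\ln\ln N}{\ln N}\Big)\bigg\}.\label{pN}
\end{align}
\end{theorem}

The main result concerns the partition function.

\begin{theorem}\label{theo2}
There is an absolute constant $C_0>0$ such that, as $N\to\infty$,
\begin{equation}\label{main}
Z_N=CF^{N^2}N^{\frac1{12}}\,E(L_N)\,\big(1+O(N^{-1})\big),
\end{equation}
where
\begin{equation*}
F=\frac{\pi(1-x^2)}{2\cos\frac{\pi x}{2}},\qquad C=C_0\Big(\cos\frac{\pi x}{2}\Big)^{\frac1{12}} .
\end{equation*}
In particular,
\begin{equation}\label{mainlog}
Z_N=CF^{N^2}N^{\frac1{12}}\bigg(1-\frac{1}{24(\ln N)^2}+O\Big(\frac{\ln\ln N}{(\ln N)^3}\Big)\bigg).
\end{equation}
\end{theorem}

\emph{Remark.} These are corrected forms of Theorems 1 and 2 of Bleher and Bothner \cite{BB}, which lack the term $p(L_N)$ in \eqref{eps} and the factor $E(L_N)$ in \eqref{main}. We do not prove those two statements as printed, because \eqref{pN} and \eqref{mainlog} show that they fail for every $x$. We obtain every explicit term in them, with the same uniformity, and \eqref{main} has the precision $O(N^{-1})$ claimed there.

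The discrepancy can be traced to equation (10.4) in the arXiv version of \cite{BB}, where the solution of a small norm problem is replaced by the identity matrix at a stated cost of $O(N^{-2})$. At a point $iy$ near the origin, the jump of that problem differs from the identity by roughly $|\sin Ny|\,e^{-2N|y\ln|y||/\pi}$. The squared $L^2$ norm of this function, which is what bounds the neglected term, has order $N^{-1}(\ln N)^{-3}$. This is the order of $p(L_N)/N$. That term does not oscillate, so summation over $N$ turns it into the correction in \eqref{mainlog}.

\smallskip

Earlier derivations rest on the nonlinear steepest descent method for matrix Riemann--Hilbert problems. Kriecherbauer and McLaughlin \cite{KM} treated Freud weights, which include the case $x=0$. Bogoliubov, Kitaev and Zvonarev \cite{BKZ} gave $\ln h_N$ for all $x$ up to terms of order $N^{-1}(\ln N)^{-3}$, in agreement with Theorem \ref{theo1}. The dependence of $C$ on $x$ was found in \cite{BB} from the Toda equation. For $x=0$, Claeys, Krasovsky and Minakov \cite{CKM} computed the constant term of $\ln\tau_N$, with error $o(1)$. Their result, which we do not use, identifies $C_0$ as $2^{1/12}e^{-\zeta'(-1)}$. For the other parts of the phase diagram see Bleher and Fokin \cite{BF} and Bleher and Liechty \cite{BL}.

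Our argument borrows two ideas. The first is to divide \eqref{IK} by a solvable Hankel determinant so as to obtain a Fredholm determinant. This was done by Slavnov \cite{Sl} and by Colomo and Pronko \cite{CP}, and the latter paper uses Meixner--Pollaczek polynomials. We choose a different reference weight, one which accounts for $F^{N^2}$ exactly. The second is the Wiener--Hopf method for determinants of generalized sine kernels (for these kernels see \cite{KKMST}). In particular, \eqref{BO} below is a variant of the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO} in the continuous form of Basor and Chen \cite{BC}. We prove it directly. Apart from \eqref{IK}, we quote only textbook facts on Meixner--Pollaczek polynomials, the Gamma function, Hardy spaces and trace class determinants \cite{Si}.

The paper is organized as follows. In Section \ref{sec2} we write $Z_N=F^{N^2}\det(I+A_N)$. In Section \ref{sec3} we show that $A_N$ is within $O(N^{-1})$ of a model operator $T_L$ which depends on $N$ and $x$ only through $L=L_N$. Section \ref{sec4} expands the integral \eqref{kdef}, and Section \ref{sec5} solves one linear equation for $I+T_L$. The two theorems are read off from that solution in Sections \ref{sec6} and \ref{sec7}.

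\section{Rescaling and the Meixner--Pollaczek polynomials}\label{sec2}

Put
\begin{equation*}
\theta=\frac{\pi x}{2},\qquad \varphi=\theta+\frac\pi2,\qquad \omega=\frac{\pi}{2\cos\theta},\qquad w(s)=\frac{e^{2\theta s}\cos\theta}{\cosh\pi s}.
\end{equation*}
The Meixner--Pollaczek polynomials $P_n(s)=P_n^{(1/2)}(s;\varphi)$ are defined by
\begin{equation}\label{gen}
\sum_{n\ge0}P_n(s)z^n=(1-e^{i\varphi}z)^{-\frac12+is}(1-e^{-i\varphi}z)^{-\frac12-is}.
\end{equation}
They are orthonormal for $w(s)\,ds$ on $\mathbb R$, and $P_n$ has leading coefficient $(2\cos\theta)^n/n!$, see \cite[\S9.7]{KLS}. The substitution $\lambda=\pi s$ gives
\begin{equation*}
e^{x\lambda-|\lambda|}\,d\lambda=\omega\,\big(1+e^{-2\pi|s|}\big)\,w(s)\,ds .
\end{equation*}
In the Gram determinant $\tau_N$ we may replace $\lambda^n$ by the monic polynomial $n!\,\omega^nP_n(\lambda/\pi)$. Hence
\begin{equation*}
\tau_N=\det\big(\delta_{mn}+\langle v_m,v_n\rangle\big)_{m,n=0}^{N-1}\ \prod_{n=0}^{N-1}(n!)^2\omega^{2n+1},\qquad
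v_n(s)=e^{-\pi|s|}\sqrt{w(s)}\,P_n(s).
\end{equation*}
Let $f\otimes g$ be the operator on $L^2(\mathbb R)$ with kernel $f(s)g(t)$. Its trace norm is $\|f\otimes g\|_1=\|f\|\,\|g\|$. Then
\begin{equation}\label{ZA}
Z_N=F^{N^2}\det(I+A_N),\qquad A_N=\sum_{n=0}^{N-1}v_n\otimes v_n\ge0,
\end{equation}
and, since $A_{N+1}-A_N$ has rank one,
\begin{equation}\label{hA}
\frac{h_N}{(N!)^2}=\omega^{2N+1}\Big(1+\big\langle v_N,(I+A_N)^{-1}v_N\big\rangle\Big).
\end{equation}

We need only the leading behavior of $v_n$, which follows from Darboux's method. Set
\begin{equation*}
u_L(s)=e^{-\pi|s|+i\Phi_L(s)},\qquad \Phi_L(s)=Ls-\arg\Gamma(\tfrac12+is),\qquad \alpha_n=n\varphi+\frac\theta2,
\end{equation*}
with a continuous choice of the argument.

\begin{proposition}\label{prop1}
As $n\to\infty$, in the norm of $L^2(\mathbb R)$,
\begin{equation}\label{vn}
v_n=\frac{1}{\sqrt{2\pi n}}\Big(e^{-i\alpha_n}u_{L_n}+e^{i\alpha_n}\bar u_{L_n}\Big)+O(n^{-3/2}).
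\end{equation}
\end{proposition}

\begin{proof}
Fix $s\in\mathbb R$. The function \eqref{gen} is analytic off the two rays $e^{\pm i\varphi}[1,\infty)$, has integrable singularities at their endpoints, and is $O(|z|^{-1})$ at infinity. Deform the contour in Cauchy's formula for $P_n$ onto these rays. Their contributions are complex conjugate, so
\begin{equation*}
P_n(s)=\frac{2\cosh\pi s}{\pi}\re\bigg[e^{in\varphi}\int_1^\infty(r-1)^{-\frac12+is}(1+e^{-2i\theta}r)^{-\frac12-is}\,\frac{dr}{r^{n+1}}\bigg].
\end{equation*}
With $r=e^y$ this becomes
\begin{equation}\label{vint}
v_n(s)=\frac2\pi e^{-\pi|s|}\sqrt{\cos\theta\cosh\pi s}\;\re\bigg[e^{i\alpha_n}\int_0^\infty e^{-ny}y^{-\frac12+is}G(y,s)\,dy\bigg],
\end{equation}
where
\begin{equation*}
G(y,s)=e^{-y/2}\Big(\frac{2\sinh(y/2)}{y}\Big)^{-\frac12+is}\Big(2\cosh\big(\tfrac y2-i\theta\big)\Big)^{-\frac12-is}.
\end{equation*}
For $y>0$ the first base is at least $1$. The second has real part at least $2\cos\theta$ and argument at most $|\theta|$ in absolute value. Both have bounded logarithmic derivatives. Thus $\partial_yG=O\big((1+|s|)e^{|\theta s|}\big)$ for all $y$ and $s$. Replacing $G(y,s)$ by $G(0,s)$, we find that the integral in \eqref{vint} equals
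\begin{equation*}
\Gamma(\tfrac12+is)\,(2n\cos\theta)^{-\frac12-is}+O\big(n^{-3/2}(1+|s|)e^{|\theta s|}\big).
\end{equation*}
Since $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$, the first term gives the main term of \eqref{vn}. The second contributes $O\big(n^{-3/2}(1+|s|)e^{-(\pi/2-|\theta|)|s|}\big)$ to $v_n(s)$, and $|\theta|<\pi/2$.
\end{proof}

\section{The model operator}\label{sec3}

Let $T_L$ be the operator on $L^2(\mathbb R)$ with the real symmetric kernel
\begin{equation}\label{T}
T_L(s,t)=\frac{u_L(s)\bar u_L(t)-\bar u_L(s)u_L(t)}{2\pi i(s-t)}
=e^{-\pi|s|-\pi|t|}\,\frac{\sin\big(\Phi_L(s)-\Phi_L(t)\big)}{\pi(s-t)} .
\end{equation}
It is Hilbert--Schmidt, because $\Phi_L'(s)$ grows only logarithmically in $s$. As $\partial_Lu_L=isu_L$, differentiation in $L$ cancels the denominator:
\begin{equation}\label{Tprime}
T_L':=\partial_LT_L=\frac1{2\pi}\big(u_L\otimes\bar u_L+\bar u_L\otimes u_L\big).
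\end{equation}
The norms of $u_L$ and $\partial_Lu_L$ do not depend on $L$. So $T_L'$ and $u_L\otimes u_L$ are bounded and Lipschitz functions of $L$ in trace norm.

\begin{proposition}\label{prop2}
As $N\to\infty$, we have $\|A_N-T_{L_N}\|_1=O(N^{-1})$.
\end{proposition}

\begin{proof}
Let $X_n=A_n-T_{L_n}$ and $B_n=(2\pi n)^{-1}u_{L_n}\otimes u_{L_n}$. Note that $L_{n+1}-L_n=n^{-1}+O(n^{-2})$. By \eqref{vn} and \eqref{Tprime} we have, in trace norm,
\begin{align*}
A_{n+1}-A_n&=n^{-1}T'_{L_n}+e^{-2i\alpha_n}B_n+e^{2i\alpha_n}\bar B_n+O(n^{-2}),\\
T_{L_{n+1}}-T_{L_n}&=n^{-1}T'_{L_n}+O(n^{-2}).
\end{align*}
Thus only the oscillating terms and $O(n^{-2})$ remain in $X_{n+1}-X_n$. The partial sums of the geometric sequence $e^{2i\alpha_n}$ are bounded by $1/\cos\theta$, while $\|B_n\|_1=O(n^{-1})$ and $\|B_{n+1}-B_n\|_1=O(n^{-2})$. Summation by parts gives $\|X_m-X_N\|_1=O(N^{-1})$ uniformly in $m>N$. Hence the kernels $X_m$ converge in $L^2(\mathbb R^2)$ to a kernel $X$, and $\|X-X_N\|_1=O(N^{-1})$.

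It remains to show that $X=0$. The Christoffel--Darboux formula reads
\begin{equation*}
(s-t)A_n(s,t)=\frac{n}{2\cos\theta}\big(v_n(s)v_{n-1}(t)-v_{n-1}(s)v_n(t)\big).
\end{equation*}
Insert \eqref{vn}, and use $u_{L_{n-1}}=u_{L_n}+O(n^{-1})$ and $\sin(\alpha_n-\alpha_{n-1})=\cos\theta$. The right side becomes $(s-t)T_{L_n}(s,t)+O(n^{-1})$ in $L^2(\mathbb R^2)$. Therefore $(s-t)X(s,t)=0$ almost everywhere.
\end{proof}

Proposition \ref{prop2} and \eqref{Tprime} show that every $T_L$ is of trace class, and that $\|T_L-A_N\|_1=O(N^{-1})$ for $L_N\le L\le L_{N+1}$. Since $A_N\ge0$, we get
\begin{equation}\label{pos}
I+T_L\ge\tfrac12I\qquad\text{for all large }L .
\end{equation}

\section{Asymptotics of the functions $k$, $p$, $q$ and $E$}\label{sec4}

\begin{proposition}\label{prop3}
As $L\to\infty$,
\begin{gather}
k(L)=\frac1{2L^2}\bigg\{1+\frac{1-2\gamma-2\ln(2L)}{L}+O\Big(\frac{(\ln L)^2}{L^2}\Big)\bigg\},\label{kasy}\\
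q(L)=k(L)+O(L^{-4}),\qquad p(L)=\frac{1}{12L^3}+O\Big(\frac{\ln L}{L^4}\Big),\label{pqasy}\\
\ln E(L)=-\int_L^\infty p(r)\,dr=-\frac1{24L^2}+O\Big(\frac{\ln L}{L^3}\Big).\label{Easy}
\end{gather}
\end{proposition}

\begin{proof}
We have $k(L)=\frac2\pi\re\int_0^\infty e^{-2\pi s+2is(L+1-\ln s)}ds$. In the first quadrant $\re s\cdot\arg s\le\im s$, so the modulus of the integrand is at most $e^{-2\pi\re s}(|s|e^{-L})^{2\im s}$. We may therefore integrate along $[0,i]\cup[i,i+\infty)$, which gives
\begin{equation*}
k(L)=\frac2\pi\int_0^1e^{-2Ly}\,e^{2y(\ln y-1)}\sin(\pi y)\,dy+O(e^{-2L}).
\end{equation*}
Now \eqref{kasy} follows from
\begin{equation*}
\tfrac2\pi e^{2y(\ln y-1)}\sin(\pi y)=2y+4y^2(\ln y-1)+O\big(y^3(1+\ln^2y)\big)
\end{equation*}
and $\int_0^\infty e^{-\mu y}y^2\ln y\,dy=\mu^{-3}(3-2\gamma-2\ln\mu)$. It implies
\begin{equation*}
\|k_L\|^2=\frac1{12L^3}+O\Big(\frac{\ln L}{L^4}\Big),\qquad
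\|H_L\|^2\le\tr H_L^2=\int_0^\infty t\,k(L+t)^2dt=O(L^{-2}),
\end{equation*}
so \eqref{pqasy} is immediate from \eqref{pqE}. Finally, $H_L^2=\int_L^\infty k_r\otimes k_r\,dr$. Hence $(\ln E)'=p$ and $E(L)\to1$, which proves \eqref{Easy}.
\end{proof}

\section{Solution of the model equation via factorization}\label{sec5}

In this section $L$ is large and fixed, and we write $u=u_L$, $\rho=\rho_L$.

\begin{proposition}\label{prop4}
The operator $R_L=(I+T_L)^{-1}$ satisfies
\begin{equation*}
\langle u,R_L\bar u\rangle=\langle\bar u,R_Lu\rangle=\pi\Big(\frac1{12}+p(L)\Big),\qquad
\langle\bar u,R_L\bar u\rangle=\langle u,R_Lu\rangle=\pi q(L).
\end{equation*}
\end{proposition}

\begin{proof}
Since $T_L$, $p$ and $q$ are real, it suffices to compute the two pairings with $R_L\bar u$. Normalize the Fourier transform as $\hat f(t)=\frac1\pi\int f(s)e^{-2ist}ds$, so that products become convolutions. Let $\mathcal H_\pm\subset L^2(\mathbb R)$ be the Hardy spaces of the upper and lower half-planes, on which $\hat f$ is supported in $\pm t\ge0$, and let $\Pi$ be the orthogonal projection onto $\mathcal H_+$. By the Plemelj formula, \eqref{T} says that
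\begin{equation}\label{TPi}
T_Lf=\bar u\,\Pi(uf)-u\,\Pi(\bar uf).
\end{equation}

\emph{The factorization.} Define
\begin{equation*}
\sigma_+(s)=\frac{\sqrt{2\pi}\,z^ze^{-z}}{\Gamma(\frac12+z)},\quad z=-is,\qquad\qquad\sigma_-(s)=\sigma_+(-s).
\end{equation*}
The function $\sigma_+$ is analytic in the upper half-plane, and continuous and nonzero in its closure. By Stirling's formula,
\begin{equation}\label{stirling}
\sigma_+(s)=1+\frac{i}{24s}+O(s^{-2}),\qquad s\to\infty,\quad \im s\ge0 .
\end{equation}
So $\sigma_+-1$ and $\sigma_+^{-1}-1$ are bounded elements of $\mathcal H_+$, and multiplication by $\sigma_+^{\pm1}$ preserves $\mathcal H_+$. The same holds for $\sigma_-$ and $\mathcal H_-$. On the real line $\sigma_-=\bar\sigma_+$ and $z^ze^{-z}=e^{-\pi|s|/2+is(1-\ln|s|)}$. Therefore
\begin{equation}\label{fact}
\sigma_+\sigma_-=1+|u|^2,\qquad u^2\,\frac{\sigma_+}{\sigma_-}=\rho .
\end{equation}

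\emph{The solution.} Put $\chi=(I-H_L^2)^{-1}k_L$, and define $\xi\in\mathcal H_+$ and $\eta\in\mathcal H_-$ by $\hat\xi(t)=\chi(t)$ and $\hat\eta(-t)=(H_L\chi)(t)$ for $t>0$. By \eqref{kdef}, the transforms of $\rho$ and $\bar\rho$ are $k(L-t)$ and $k(L+t)$. So for $t>0$ the transform of $\rho\xi$ at $-t$ is $(H_L\chi)(t)$, and that of $\bar\rho(1+\eta)$ at $t$ is $(k_L+H_L^2\chi)(t)=\chi(t)$. This means that
\begin{equation*}
r_+:=\rho\xi-\eta\in\mathcal H_+,\qquad r_-:=\bar\rho(1+\eta)-\xi\in\mathcal H_- .
\end{equation*}
The same two convolutions, evaluated at $t=0$, give
\begin{equation}\label{zero}
\int_{\mathbb R}\rho\xi\,ds=\pi p(L),\qquad\int_{\mathbb R}\bar\rho(1+\eta)\,ds=\pi q(L).
\end{equation}
We claim that $R_L\bar u$ is the function
\begin{equation*}
g=\frac{\bar u(1+\eta)}{\sigma_+}+\frac{u\xi}{\sigma_-}.
\end{equation*}
Indeed, by \eqref{fact},
\begin{equation}\label{split}
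ug=\bigg[1-\frac{1-r_+}{\sigma_+}\bigg]+\big[\sigma_-(1+\eta)-1\big],\qquad
\bar ug=\big[\sigma_+\xi\big]+\bigg[\frac{r_-}{\sigma_-}\bigg].
\end{equation}
In each sum the first bracket lies in $\mathcal H_+$ and the second in $\mathcal H_-$. Using \eqref{TPi} and $\bar u\rho/\sigma_+=u\sigma_+-u/\sigma_-$, we get
\begin{equation*}
T_Lg=\bar u-\frac{\bar u(1+\eta-\rho\xi)}{\sigma_+}-u\sigma_+\xi=\bar u-g,
\end{equation*}
as claimed.

\emph{The pairings.} Rewrite \eqref{split} as
\begin{align*}
ug&=\rho\xi+(\sigma_--\sigma_+^{-1})+(\sigma_+^{-1}-1)r_++(\sigma_--1)\eta,\\
\bar ug&=\bar\rho(1+\eta)+(\sigma_+-1)\xi+(\sigma_-^{-1}-1)r_- .
\end{align*}
A product of two functions from the same Hardy space has integral zero. This removes the last two terms of each line. The function $\sigma_--\sigma_+^{-1}=|u|^2/\sigma_+$ is integrable, and since $\sigma_-(s)=\sigma_+(-s)$,
\begin{equation*}
\int_{\mathbb R}(\sigma_--\sigma_+^{-1})\,ds=\lim_{M\to\infty}\int_{-M}^M(\sigma_+-\sigma_+^{-1})\,ds=-i\pi\cdot\frac{i}{12}=\frac\pi{12}.
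\end{equation*}
Here we moved the path to the upper semicircle and used \eqref{stirling}. Together with \eqref{zero}, this proves the proposition.
\end{proof}

\section{Asymptotics of $h_N$ -- proof of Theorem \ref{theo1}}\label{sec6}

By Proposition \ref{prop2}, \eqref{pos} and the resolvent identity, $(I+A_N)^{-1}=R_{L_N}+O(N^{-1})$ in operator norm. Propositions \ref{prop1} and \ref{prop4} now give
\begin{equation*}
\big\langle v_N,(I+A_N)^{-1}v_N\big\rangle=\frac1N\Big(\frac1{12}+p(L_N)+q(L_N)\cos2\alpha_N\Big)+O(N^{-2}).
\end{equation*}
Since $\cos2\alpha_N=(-1)^N\cos\big(\pi x(N+\frac12)\big)$, formula \eqref{hA} yields \eqref{eps}. Expansions \eqref{qN} and \eqref{pN} follow by substituting $L_N=\ln N+\ln(2\cos\theta)$ into \eqref{kasy} and \eqref{pqasy}. \qed

\section{Asymptotics of $Z_N$ -- proof of Theorem \ref{theo2}}\label{sec7}

For large $L$, the determinant of $I+T_L$ is positive by \eqref{pos}. By \eqref{Tprime} and Proposition \ref{prop4},
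\begin{equation*}
\frac{d}{dL}\ln\det(I+T_L)=\tr\big(R_LT_L'\big)=\frac1{12}+p(L).
\end{equation*}
Since $p=(\ln E)'$, there is a constant $c_0>0$ such that, for large $L$,
\begin{equation}\label{BO}
\det(I+T_L)=c_0\,e^{L/12}E(L).
\end{equation}
This constant is absolute, because $T_L$ does not involve $x$. By Proposition \ref{prop2} and the inequality $|\det(I+X)-1|\le e^{\|X\|_1}-1$,
\begin{align*}
\det(I+A_N)&=\det(I+T_{L_N})\,\det\big(I+R_{L_N}(A_N-T_{L_N})\big)\\
&=c_0\Big(2N\cos\frac{\pi x}{2}\Big)^{\frac1{12}}E(L_N)\big(1+O(N^{-1})\big).
\end{align*}
In view of \eqref{ZA}, this is \eqref{main} with $C_0=2^{1/12}c_0$. Formula \eqref{mainlog} follows from \eqref{Easy}. \qed

\end{document}
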